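\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Bounded approximations and universal locally free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Flat Mittag-Leffler modules do not form a precovering class over any non-perfect ring. We show that, in cardinality $\aleph_1$, approximations can nevertheless exist: for each countable semilocal noetherian domain of dimension one, it is consistent with ZFC that the flat Mittag-Leffler modules of cardinality $\leq \aleph_1$ have a universal member, and that every countable module has a precover by them. Both statements fail under CH. In contrast, we refute both in ZFC for all countable noetherian domains of dimension at least two. We also prove in ZFC that there is no universal locally Baer module of cardinality $\aleph_1$ over a countable connected wild path algebra.
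\end{abstract}

\maketitle

\section*{Introduction}

Let $\cL$ be a class of modules, and let $\cL_\lambda$ consist of its members of cardinality $\leq \lambda$. A module $U \in \cL_\lambda$ is \emph{universal} in $\cL_\lambda$, if each member of $\cL_\lambda$ embeds into $U$. A morphism $\pi : U \to X$ with $U \in \cL_\lambda$ is an \emph{$\cL_\lambda$-precover} of $X$, if each morphism $g : G \to X$ with $G \in \cL_\lambda$ has the form $g = \pi f$. If $f$ can always be chosen injective, we call the precover \emph{universal}. So universal modules are the domains of universal precovers of $0$.

For projective modules, both kinds of objects are supplied by large free modules. For locally free modules, the situation is very different. The class of all flat Mittag-Leffler modules over a non-right perfect ring is not deconstructible \cite{HT}. Nor is it precovering: this was proved for countable rings by Bazzoni and \v S\v tov\'\i\v cek \cite{BS}, and in general by \v Saroch \cite{Sa}. Sl\'avik and Trlifaj \cite{ST} traced the phenomenon to trees decorated by Bass modules, and found it in other settings, including the locally Baer modules over hereditary algebras.

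These results do not bound the size of the module that defeats a given candidate for a precover. One may therefore ask whether approximations reappear in a fixed cardinality. The question is close to the universality problem, studied for abelian groups by Kojman and Shelah \cite{KS}. Over $\mathbb Z$, the flat Mittag-Leffler modules are the $\aleph_1$-free groups. Shelah showed that there is no universal one in cardinals $\lambda = \lambda^{\aleph_0}$, and he also dealt with the regular cardinals satisfying $2^{\aleph_0} + \mu^+ < \lambda < \mu^{\aleph_0}$, see \cite{S3} and \cite{S4}. This leaves out the case of $\aleph_1 < 2^{\aleph_0}$, although $\aleph_1$ is the first cardinal where locally free modules need not be projective.

\medskip
Our main result says that at $\aleph_1$, the logical status of the problem depends on the Krull dimension. Let $R$ be a countable semilocal commutative noetherian domain, and $\cL$ the class of all flat Mittag-Leffler modules. Then each of the statements `$\cL_{\aleph_1}$ has a universal member' and `every countable module has an $\cL_{\aleph_1}$-precover' is
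\begin{itemize}
\item provable in ZFC, if $\dim R = 0$,
\item independent of ZFC, if $\dim R = 1$,
\item refutable in ZFC, if $\dim R \geq 2$
\end{itemize}
(Corollary \ref{trichotomy}). In dimension one, the role of CH is opposite to the one it has for elementary classes: CH excludes universal modules, and they appear in a model of $2^{\aleph_0} = \aleph_2$. No large cardinals are involved.

\medskip
Sections 1 and 2 contain the positive results. The universal module is an extension of a vector space over the quotient field by a countable free module, determined by a nonmeager set of cocycles. The embeddings are added by oracle-c.c.\ forcing (Theorem \ref{consistency}). This method is due to Shelah, who used it to obtain a universal linear order of cardinality $\aleph_1 < 2^{\aleph_0}$ in \cite{S1}; he also obtained an independence result for separable $p$-groups, see \cite[\S0]{S3}. What makes the method work here is Lemma \ref{key}, which converts the vanishing of an $\Ext^2$ into a statement about Baire category.

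In Section 3, we twist the tree modules of \cite{ST} and extend Shelah's result for $\lambda = \lambda^{\aleph_0}$ to our setting. Sections 4 and 5 give two obstructions that work below the continuum. The first comes from a prime ideal of height two (Theorem \ref{dimtwo}). The second comes from the exponential growth of preprojective modules over wild algebras (Theorem \ref{wild}).

We do not settle the case of one-dimensional domains with infinite spectrum, nor that of tame algebras. In particular, we do not know whether a universal $\aleph_1$-free abelian group of cardinality $\aleph_1$ is consistent. We do prove that there is none whenever some set of reals of cardinality $\aleph_1$ is nonmeager (Theorem \ref{integers}). So in a single model of ZFC, the answers for $\mathbb Z$ and for its localization $\mathbb Z_{(p)}$ differ.

\section*{Preliminaries}

Throughout, $R$ is a countable ring, and domains are commutative.

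Let $\mathcal F$ be a class of countable modules, and $\mathcal C$ the class of all modules having a countable filtration with factors in $\mathcal F$. As in \cite{ST}, a module $G$ is \emph{locally $\mathcal F$-free}, if it has a set of submodules from $\mathcal C$ which contains $0$, is closed under unions of countable chains, and has a member above each countable subset of $G$. The class $\cL$ of these modules is closed under transfinite extensions, \cite[\S2]{ST}.

When $\mathcal F$ is the class of all countable projective modules, $\cL$ is the class of all flat Mittag-Leffler modules. Since $R$ is countable, these are exactly the modules all of whose countable pure submodules are projective, see \cite{HT} or \cite[\S3.2]{GT}. We will need two results of Raynaud and Gruson \cite[II.2.1.8 and II.3.2.6]{RG} on a commutative ring $R$:
\begin{itemize}
\item[(R1)] A flat module $W$ is Mittag-Leffler, iff for all $k < \omega$ and $x \in R^k \otimes W$, there is a least submodule $I \subseteq R^k$ such that $x \in I \otimes W$.
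\item[(R2)] If $R$ is noetherian, then each module of finite projective dimension has projective dimension $\leq \dim R$.
\end{itemize}

For countable modules $M$ and $K$, we view $\Hom_R(M,K)$ as a closed subgroup of $K^M$, where $K$ is discrete. It is thus a Polish group. A continuous surjective homomorphism of Polish groups is open. By the Kuratowski--Ulam theorem \cite[8.41]{Ke}, if $O$ is a dense open subset of a product of two Polish spaces, then comeagerly many sections of $O$ are dense.

\medskip
An \emph{oracle} is a sequence $\bar M = (M_\delta \mid \delta < \omega_1 \text{ limit})$ of countable transitive models of a fragment of ZFC that has a $\diamondsuit$-like guessing property. We use only the following facts about the associated chain condition, the \emph{$\bar M$-c.c.} They are proved in \cite[Chapter IV, \S\S1--3]{S2}.
\begin{itemize}
\item[(O1)] Let $\bP$ be a forcing notion with the underlying set $\omega_1$. Assume that for a club of $\delta < \omega_1$, each predense subset of $\bP \cap \delta$ that belongs to $M_\delta$ is predense in $\bP$. Then $\bP$ has the $\bar M$-c.c. Moreover, the $\bar M$-c.c.\ implies the c.c.c.
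\item[(O2)] Assume $\diamondsuit$. For each nonmeager subset $\Lambda$ of the Baire space, there is an oracle $\bar M$ such that $\Lambda$ remains nonmeager after any forcing with the $\bar M$-c.c.
\item[(O3)] If $\bP$ has cardinality $\leq \aleph_1$ and the $\bar M$-c.c., then there is a $\bP$-name $\bar M^*$ for an oracle such that $\bP * \dot{\mathbb Q}$ has the $\bar M$-c.c.\ whenever $\dot{\mathbb Q}$ is forced to have the $\bar M^*$-c.c. The $\bar M$-c.c.\ is preserved at the limit stages of finite support iterations.
\end{itemize}

\section{Generic extensions in dimension one}

In this section, $R$ is a countable semilocal noetherian domain of dimension one with the quotient field $Q$, and $\cL$ is the class of all flat Mittag-Leffler modules. We fix $t \neq 0$ in the Jacobson radical of $R$. Then $Q = R[t^{-1}]$, the rings $R/t^mR$ are artinian, and the $t$-adic completion $\hat R$ is faithfully flat over $R$. Put $\hat Q = \hat R[t^{-1}]$.

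Let $P$ be the free module with the basis $(z_{nm} \mid n,m < \omega)$. The elements $d_{nm} = z_{nm} - tz_{n,m+1}$ form a basis of a submodule $P_0$, and $\Omega = P/P_0 \cong Q^{(\omega)}$. Let $V = R^{(\omega)} \subseteq \hat R^\omega$. For $h \in \Hom_R(P_0,V)$ and $n < \omega$, we put
$$\hat h_n = \sum_{m < \omega} t^m h(d_{nm}) \in \hat R^\omega.$$

\begin{definition} A family of elements of $\hat R^\omega$ is \emph{strongly independent}, if for each finite subfamily $y_1,\dots,y_k$ and each $j < \omega$, there exist $j < j_1 < \dots < j_k$ such that $\det (y_i(j_l))_{i,l \leq k}$ is a unit of $\hat Q$.
\end{definition}

\begin{lemma}\label{Lambda} Assume CH. Then there is a nonmeager subset
$$\Lambda = \{ (h_\alpha,c_\alpha) \mid \alpha < \omega_1 \} \subseteq \Hom_R(P_0,V) \times \omega^{\omega \times \omega}$$
such that the family $(\hat h_{\alpha,n} \mid \alpha < \omega_1, n < \omega)$ is strongly independent.
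\end{lemma}
\begin{proof} We claim that a countable strongly independent family remains so after adjoining $(\hat h_n \mid n < \omega)$, for comeagerly many $h$. Given the claim, we enumerate the meager $F_\sigma$-sets in type $\omega_1$, and choose $(h_\alpha,c_\alpha)$ by induction so that it avoids those of index $\leq \alpha$.

Fix members $y_1,\dots,y_k$ of the family, distinct $n_1,\dots,n_l < \omega$, and $j < \omega$. It suffices to show that the set of all $h$ for which $y_1,\dots,y_k,\hat h_{n_1},\dots,\hat h_{n_l}$ have a required minor beyond $j$ is open and dense. It is open, because if $a \in \hat R$ divides $t^m$, then so does each element of $a + t^{m+1}\hat R$.

For density, we add the rows $\hat h_n$ one at a time, each together with a new column $j'$. The new determinant is $a\hat h_n(j') + b$, where $a$ is the previous determinant and $b$ does not depend on $\hat h_n(j')$. Given any $m_0$, we can change $\hat h_n(j')$ by an arbitrary element of $t^{m_0}\hat R$, by altering only the $j'$th coordinates of the $h(d_{nm})$ with $m \geq m_0$. The determinant then ranges over a coset of the open ideal $at^{m_0}\hat R$. This coset contains a non-zero element of $R$, which is a unit of $\hat Q$.
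\end{proof}

We fix such a set $\Lambda$. Strong independence persists in all forcing extensions, and the rest of this section does not use CH.

\begin{definition}\label{UX} Let $X$ be a countable module, given together with a presentation $X = V'/K'$, where $V'$ is countable and free, and with a surjection $e : \omega \to K'$. Put $K = V \oplus K'$ and $H = \Hom_R(P_0,K)$. Define $k_\alpha \in H$ by
$$k_\alpha(d_{nm}) = \bigl(h_\alpha(d_{nm}),\, e(c_\alpha(n,m))\bigr).$$
Let $U_X$ be the pushout of the inclusion $P_0^{(\omega_1)} \subseteq P^{(\omega_1)}$ along the morphism $P_0^{(\omega_1)} \to V \oplus V'$ with the components $k_\alpha$. So $V \oplus V' \subseteq U_X$, there are morphisms $\iota_\alpha : P \to U_X$ extending $k_\alpha$, and
$$U_X/K = X \oplus \bigoplus_{\alpha < \omega_1} \Omega_\alpha,$$
where $\Omega_\alpha \cong \Omega$ is the image of $\iota_\alpha(P)$. We denote by $\pi_X : U_X \to X$ the projection.
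\end{definition}

The formula for $k_\alpha$ defines a continuous open map from $\Hom_R(P_0,V) \times \omega^{\omega \times \omega}$ onto $H$. Preimages of comeager sets under such a map are comeager. Therefore,
\begin{equation}\label{hit}
\text{if $\Lambda$ is nonmeager, each comeager subset of $H$ contains $k_\alpha$ for $\aleph_1$ many $\alpha$.}
\end{equation}

\begin{lemma}\label{ML} $U_X \in \cL_{\aleph_1}$.
\end{lemma}
\begin{proof} Since $V'$ is free, it suffices to prove that $W = U_X/V' \in \cL$. The module $W$ is flat, being an extension of $\Omega^{(\omega_1)}$ by $V$. The inclusion $V \subseteq \hat R^\omega$ extends to a morphism $w \mapsto \hat w$ from $W$ to $\hat R^\omega$, which takes the class of $\iota_\alpha(z_{nm})$ to $\sum_i t^i h_\alpha(d_{n,m+i})$.

The canonical basis of $V$ and the classes of the $\iota_\alpha(z_{n0})$ form a basis of $Q \otimes W$. Let $x \in W^k = R^k \otimes W$. Write $x = cy$, where $y$ is a column of $r$ distinct elements of this basis and $c$ is a $k \times r$ matrix over $Q$. By strong independence, the vectors $\hat y(j) \in \hat R^r$ ($j < \omega$) generate the $\hat Q$-module $\hat Q^r$. Hence the vectors $\hat x(j)$ generate $c\hat Q^r$. Put $I_0 = R^k \cap cQ^r$. As $I_0$ is finitely generated, there is $m < \omega$ such that $t^mI_0 \subseteq \sum_j \hat R\hat x(j)$.

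Let $\mathcal I$ be the set of all submodules $I \subseteq R^k$ with $x \in I \otimes W$. Since $W$ is flat, $\mathcal I$ is closed under finite intersections. Also $I_0 \in \mathcal I$, because $(R^k/I_0) \otimes W$ embeds into $(Q^k/cQ^r) \otimes W$. If $I \in \mathcal I$, then $\hat x(j) \in \hat RI$ for all $j$, so $t^mI_0 \subseteq \hat RI \cap R^k = I$ by faithful flatness. The module $I_0/t^mI_0$ has finite length, so $\mathcal I$ has a least element, and (R1) applies.
\end{proof}

The next lemma will yield the chain condition for our forcing.

\begin{lemma}\label{key} Let $G' \subseteq G''$ be countable projective modules such that $G''/G'$ is flat. Let $\psi : G'' \to P$ satisfy $\psi^{-1}(P_0) = G'$, and let $O \subseteq \Hom_R(G',K)$ be dense and open. Then for comeagerly many $k \in H$, the set
$$\{ a \in \Hom_R(G'',K) \mid a \res G' + k(\psi \res G') \in O \}$$
is dense in $\Hom_R(G'',K)$.
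\end{lemma}
\begin{proof} The morphism $\psi$ embeds $N = G''/G'$ into $\Omega$. Both $N$ and $\Omega$ have projective dimension $\leq 1$. So the projective dimension of $\Omega/N$ is finite, and hence $\leq 1$ by (R2). It follows that the map $\Ext^1_R(\Omega,K) \to \Ext^1_R(N,K)$ is onto.

Here, $\Ext^1_R(\Omega,K)$ is a factor of $H$, and $\Ext^1_R(N,K)$ is the cokernel of the restriction $\Hom_R(G'',K) \to \Hom_R(G',K)$. The map between them is induced by $k \mapsto k(\psi \res G')$. Thus the continuous homomorphism
$$\Phi : H \times \Hom_R(G'',K) \to \Hom_R(G',K), \qquad \Phi(k,a) = a \res G' + k(\psi \res G'),$$
is surjective, and therefore open. So $\Phi^{-1}(O)$ is dense and open, and we conclude by the Kuratowski--Ulam theorem.
\end{proof}

\section{The existence of universal precovers}

We keep the notation of Section 1. First, we deal with a single morphism.

\begin{proposition}\label{step} Assume that $\Lambda$ is nonmeager, and let $\bar M$ be an oracle. Let $X$ be as in Definition \ref{UX}, $G \in \cL_{\aleph_1}$, and $g \in \Hom_R(G,X)$. Then there is a forcing notion $\bP$ of cardinality $\aleph_1$ with the $\bar M$-c.c.\ that adds a monomorphism $f : G \to U_X$ satisfying $\pi_Xf = g$.
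\end{proposition}
\begin{proof} After adding a free summand to $G$, we can write $G$ as the union of a strictly increasing continuous chain $(G_\beta \mid \beta < \omega_1)$ of countable pure submodules, with $G_0 = 0$. Each $G_\beta$ is projective.

By induction, we will choose distinct ordinals $\alpha(\beta) < \omega_1$, and a continuous chain of monomorphisms $\varphi_\beta : G_\beta \to \bigoplus_{\gamma < \beta} \Omega_{\alpha(\gamma)}$. Given $\varphi_\beta$, let $Y_\beta$ be the set of all morphisms $G_\beta \to U_X$ lifting
$$(g \res G_\beta,\varphi_\beta) : G_\beta \to U_X/K.$$
By projectivity, $Y_\beta$ is a coset of $\Hom_R(G_\beta,K)$, and we topologize it accordingly. Let $\bP_\beta$ be the set of all restrictions of the members of $Y_\beta$ to finite subsets of $G_\beta$, ordered by reverse inclusion. This set is countable. A subset $D \subseteq \bP_\beta$ is predense, iff the open set $O_D$ of all members of $Y_\beta$ that extend an element of $D$ is dense in $Y_\beta$.

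For $\gamma < \beta$, the set $\bP_\gamma$ consists exactly of those $s \in \bP_\beta$ whose domain lies in $G_\gamma$. Indeed, let $f \in Y_\gamma$ and let $E \subseteq G_\gamma$ be finite. Since $G_\beta$ is projective and $G_\beta/G_\gamma$ is flat, there is a morphism $r : G_\beta \to G_\gamma$ fixing $E$ pointwise. For any $f' \in Y_\beta$, the morphism $f' + (f - f' \res G_\gamma)r$ belongs to $Y_\beta$ and agrees with $f$ on $E$.

So the $\bP_\beta$ form a continuous chain, and compatibility of two conditions does not depend on $\beta$. The sets $\bP_{\beta+1} \setminus \bP_\beta$ are infinite, so during the construction, we can identify $\bP_\beta$ with the ordinal $\omega\beta$ for each $\beta \geq 1$.

Let $\mathcal D_\beta$ be the collection of all $D$ such that, for some $0 < \delta = \omega\delta \leq \beta$, the set $D$ belongs to $M_\delta$ and is a predense subset of $\bP_\delta$. This collection is countable. Our inductive requirement is
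\begin{equation}\label{predense}
\text{each } D \in \mathcal D_\beta \text{ is predense in } \bP_\beta.
\end{equation}
At limit stages, (\ref{predense}) follows by continuity.

Assume that $\varphi_\beta$ is defined. The countable torsion-free module $G_{\beta+1}/G_\beta$ embeds into $\Omega$. We lift the resulting morphism $G_{\beta+1} \to \Omega$ to $\psi : G_{\beta+1} \to P$, so that $\psi^{-1}(P_0) = G_\beta$. Since $Q$-vector spaces are injective modules, $\varphi_\beta$ extends to $\varphi' : G_{\beta+1} \to \bigoplus_{\gamma < \beta} \Omega_{\alpha(\gamma)}$. Fix a morphism $f_0 : G_{\beta+1} \to U_X$ lifting $(g \res G_{\beta+1},\varphi')$.

Consider an ordinal $\alpha$ not used so far as a candidate for $\alpha(\beta)$. We let $\varphi_{\beta+1}$ be the sum of $\varphi'$ and the morphism $G_{\beta+1} \to \Omega_\alpha$ induced by $\psi$. This is a monomorphism extending $\varphi_\beta$. The members of $Y_{\beta+1}$ are then the morphisms
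$$f_0 + \iota_\alpha\psi + a \qquad (a \in \Hom_R(G_{\beta+1},K)),$$
and their restrictions to $G_\beta$ are $f_0 \res G_\beta + k_\alpha(\psi \res G_\beta) + a \res G_\beta$.

For each $D \in \mathcal D_\beta$, apply Lemma \ref{key} to the dense open set $O_D - f_0 \res G_\beta$. We obtain a comeager subset of $H$, independent of $\alpha$, such that $D$ is predense in $\bP_{\beta+1}$ whenever $k_\alpha$ belongs to it. By (\ref{hit}), some unused $\alpha$ works for all $D \in \mathcal D_\beta = \mathcal D_{\beta+1}$. We take it for $\alpha(\beta)$.

Let $\bP = \bigcup_{\beta < \omega_1} \bP_\beta$. By (\ref{predense}) and (O1), $\bP$ has the $\bar M$-c.c. For each $y \in G$, the conditions with $y$ in their domain are dense. So the union of a generic filter is a morphism $f : G \to U_X$ lifting $(g,\bigcup_\beta \varphi_\beta)$. Hence $f$ is injective and $\pi_Xf = g$.
\end{proof}

We arrive at the main positive result:

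\begin{theorem}\label{consistency} Let $R$ be a countable semilocal noetherian domain of dimension one, and $\cL$ the class of all flat Mittag-Leffler modules. Then there is a forcing extension in which every countable module has a universal $\cL_{\aleph_1}$-precover. In particular, $\cL_{\aleph_1}$ has a universal member there. Moreover, in this extension, $2^{\aleph_0} \leq \aleph_2$ and there is a nonmeager set of reals of cardinality $\aleph_1$.
\end{theorem}
\begin{proof} After a preliminary forcing, we can assume $\diamondsuit$ and $2^{\aleph_1} = \aleph_2$. Take $\Lambda$ from Lemma \ref{Lambda}. The space containing $\Lambda$ is homeomorphic to the Baire space, so (O2) yields an oracle $\bar M$ for $\Lambda$.

We define a finite support iteration of length $\omega_2$ whose proper initial segments have cardinality $\leq \aleph_1$ and the $\bar M$-c.c. A \emph{task} consists of a module $X$ with the data of Definition \ref{UX}, a module $G$ on a subset of $\omega_1$, a morphism $g : G \to X$, and a continuous $\omega_1$-chain of countable projective submodules with union $G$, together with their dual bases. Each task is coded by a subset of $\omega_1$.

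At each stage, a bookkeeping function provides a name for a task. The set $\Lambda$ is still nonmeager at that stage, so we can use Proposition \ref{step} for the oracle $\bar M^*$ from (O3) to obtain the next iterand. By (O3), the whole iteration has the $\bar M$-c.c. So it has the c.c.c., $\Lambda$ stays nonmeager, and $2^{\aleph_0} \leq \aleph_2$ in the extension.

By the c.c.c., each task of the final model appears in an intermediate model. There are only $\aleph_2$ relevant names, so the bookkeeping can be arranged to treat them all. The definitions of $U_X$ and $\pi_X$ are absolute, and Lemma \ref{ML} applies in the final model. Hence $\pi_X$ is a universal $\cL_{\aleph_1}$-precover of $X$ there.
\end{proof}

\begin{corollary}\label{groups} Let $p$ be a prime. It is consistent with ZFC that a single $\aleph_1$-free $\mathbb Z_{(p)}$-module of cardinality $\aleph_1$ contains a copy of every $\aleph_1$-free abelian group of cardinality $\aleph_1$.
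\end{corollary}
\begin{proof} An $\aleph_1$-free group $G$ embeds into the $\aleph_1$-free $\mathbb Z_{(p)}$-module $G \otimes \mathbb Z_{(p)}$.
\end{proof}

In some singular cardinals, no forcing is needed. The following observation combines a Kaplansky property of the kind studied in \cite{SaT} with the usual amalgamation along a tree.

\begin{proposition}\label{singular} Let $R$ be any countable ring, $\cL$ the class of all flat Mittag-Leffler modules, and $\lambda$ an uncountable strong limit cardinal of cofinality $\omega$. Then each countable module $X$ has a universal $\cL_\lambda$-precover.
\end{proposition}
\begin{proof} Call a submodule $G'$ of $G \in \cL$ \emph{closed}, if each countable system of linear equations with parameters in $G'$ that is solvable in $G$ is solvable in $G'$. In this case, the inclusion of any countable pure submodule $S$ of $G/G'$ lifts to $G$. The lifting is a pure monomorphism, so $S$ is projective. Thus $G/G' \in \cL$.

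Write $\lambda = \sup_n \lambda_n$ for a strictly increasing sequence of infinite cardinals with $\lambda_n^{\aleph_0} = \lambda_n$. Up to isomorphism, each $G \in \cL_\lambda$ is the union of a chain $0 = G_0 \subseteq G_1 \subseteq \dots$ of closed submodules such that the underlying set of $G_n$ is contained in $\lambda_n$.

Consider the tree of all finite chains $0 = G_0 \subseteq \dots \subseteq G_n$ with $G_i \subseteq \lambda_i$ and with factors in $\cL$, each equipped with a morphism $G_n \to X$. This tree has at most $\lambda$ nodes. Let $U \to X$ be the colimit of the top modules $G_n$ over the tree. Adjoining the nodes one by one by pushouts, we see that $U$ is $\cL$-filtered, and that all the morphisms $G_n \to U$ are injective. So $U \in \cL_\lambda$, and the branches of the tree give the required factorizations.
\end{proof}

\section{Twisted tree modules}

We turn to the negative results. In this section, $\mathcal F$ is any class of countable modules, and $\cL$ is the class of all locally $\mathcal F$-free modules.

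Let $N$ be a \emph{Bass module}, that is, the direct limit of a chain of morphisms $g_n : F_n \to F_{n+1}$ ($n < \omega$) with $F_n \in \mathcal F$. For each module $M$, the presentation $0 \to \bigoplus_n F_n \to \bigoplus_n F_n \to N \to 0$ yields a natural connecting map
$$\partial : \prod_{n < \omega} \Hom_R(F_n,M) \to \Ext^1_R(N,M).$$

\begin{definition}\label{tree} Let $B$ be a set of sequences of length $\omega$. For each initial segment $\sigma = \nu \res n$ of an element $\nu \in B$, take a copy $F_\sigma = \{ x_\sigma \mid x \in F_n \}$ of $F_n$. Let $D = \bigoplus_\sigma F_\sigma$. For $\nu \in B$, let $\varepsilon_\nu$ be the sequence of the embeddings $F_n \cong F_{\nu \res n} \subseteq D$.

The \emph{tree module} $L$ is the extension of $N^{(B)}$ by $D$ whose $\nu$th component is $\partial(\varepsilon_\nu)$. So $L$ is obtained by adjoining to $D$ copies $\{ x_{\nu n} \mid x \in F_n \}$ of $F_n$, for $\nu \in B$ and $n < \omega$, subject to
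\begin{equation}\label{relations}
x_{\nu n} = (g_n(x))_{\nu,n+1} + x_{\nu \res n}.
\end{equation}
Given $A \in \mathcal F$ and $\xi_\nu \in \Ext^1_R(N,A)$ ($\nu \in B$), the \emph{twisted tree module} is the extension $G$ of $N^{(B)}$ by $A \oplus D$ whose $\nu$th component is $(\xi_\nu,\partial(\varepsilon_\nu))$.
\end{definition}

The module $L$ and its local freeness come from \cite[\S3]{ST}, where $B$ is the set of all branches of a full tree.

\begin{lemma}\label{treefree} The modules $L$ and $G$ belong to $\cL$.
\end{lemma}
\begin{proof} For $C \subseteq B$, the tree module $L_C$ built from $C$ is a submodule of $L$. Let $C$ be finite and $\nu \in B \setminus C$. Let $m$ be least such that $\nu \res m$ is not an initial segment of any element of $C$. The relations (\ref{relations}) eliminate the generators $x_{\nu \res n}$ for $n \geq m$, and the generators $x_{\nu n}$ for $n < m$. So $L_{C \cup \{\nu\}}$ is the direct sum of $L_C$ and a copy of $\bigoplus_{n \geq m} F_n$. It follows that the modules $L_C$ with $C$ countable witness that $L \in \cL$. Finally, $G/A \cong L$.
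\end{proof}

The diagonalization below is a simple form of Shelah's Black Box; compare \cite{S4} for the case of abelian groups.

\begin{lemma}\label{diagonal} Let $\lambda = \lambda^{\aleph_0}$ be infinite, $U$ a module of cardinality $\leq \lambda$, $A \in \mathcal F$, and $\xi \in \Ext^1_R(N,A)$. Then there exists $G \in \cL_\lambda$ containing $A$ such that $(f \res A)_*(\xi) = 0$ for each $f \in \Hom_R(G,U)$.
\end{lemma}
\begin{proof} Let $B = \prod_n \Hom_R(F_n,U)$, a set of cardinality $\leq \lambda$. Put $\xi_\nu = \xi$ if $\partial(\nu) = 0$, and $\xi_\nu = 0$ otherwise. Let $G$ be the corresponding twisted tree module.

Given $f$, define $\nu \in B$ recursively by $\nu(n)(x) = f(x_{\nu \res n})$. Since $f \res (A \oplus D)$ extends to $G$, we have $(f \res A)_*(\xi_\nu) + \partial(\nu) = 0$. This is impossible if $\partial(\nu) \neq 0$. So $\partial(\nu) = 0$ and $\xi_\nu = \xi$, and the claim follows.
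\end{proof}

\section{Non-existence over noetherian domains}

Now $R$ is a countable noetherian domain with the quotient field $Q \neq R$, and $\cL$ is the class of all flat Mittag-Leffler modules. We consider the following statement:
\begin{itemize}
\item[$(*)_\lambda$] For each $U \in \cL_\lambda$, there exist $G \in \cL_\lambda$ and $0 \neq e \in G$ such that $f(e) = 0$ for all $f \in \Hom_R(G,U)$.
\end{itemize}
It implies that $\cL_\lambda$ has no universal member. It also implies that $Q$ has no $\cL_\lambda$-precover, because $G$ is torsion-free, and so some morphism $G \to Q$ does not vanish on $e$.

\begin{proposition}\label{CH} $(*)_\lambda$ holds for each infinite cardinal $\lambda = \lambda^{\aleph_0}$.
\end{proposition}
\begin{proof} Let $t \neq 0$ be a non-unit and $N = R[t^{-1}]$. Then $N$ is a Bass module, and $\Ext^1_R(N,R) \cong \hat R/R$, where $\hat R$ is the $t$-adic completion. Since $\hat R$ is uncountable and torsion-free, while $R$ is countable, there is an element $\xi \in \Ext^1_R(N,R)$ with zero annihilator. Let $0 \to R \to E \to N \to 0$ represent $\xi$.

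By Lemma \ref{diagonal}, it suffices to show that $a_*(\xi) \neq 0$ for each non-zero $a : R \to U$ with $U \in \cL$. Otherwise, $a$ extends to $E$, and the image of $E$ lies in a countable projective submodule $S$ of $U$. Choose $\phi : S \to R$ such that $r = \phi(a(1)) \neq 0$. Then $r\xi = 0$, a contradiction.
\end{proof}

Together with Proposition \ref{singular}, this gives

\begin{corollary} Assume GCH, and let $\lambda$ be uncountable. Then $\cL_\lambda$ has a universal member, iff $Q$ has an $\cL_\lambda$-precover, iff $\lambda$ has cofinality $\omega$.
\end{corollary}

Below the continuum, there are too many morphisms to diagonalize against. Instead, we will make a module encode a subset of $\omega$, and use the following counting argument.

\begin{lemma}\label{count} Let $\lambda < 2^{\aleph_0}$ have uncountable cofinality. Let $U$ be a module of cardinality $\leq \lambda$, and $\fp_i$ \emph{(}$i < \omega$\emph{)} be ideals of $R$. Then there exists $S \subseteq \omega$ for which no family $(u_\nu \mid \nu < \lambda)$ in $U$ satisfies both of the following conditions:
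\begin{itemize}
\item[(a)] there is a countable submodule $D' \subseteq U$ such that $u_\nu \in D' + \fp_iU$ for all $\nu < \lambda$ and $i \in S$;
\item[(b)] for all but finitely many $i \notin S$, the map $\nu \mapsto u_\nu + \fp_iU$ is finite-to-one.
\end{itemize}
\end{lemma}
\begin{proof} Write $U$ as the union of a chain $(U_\alpha \mid \alpha < \operatorname{cf}\lambda)$ of submodules of cardinality $< \lambda$. There are at most $\lambda$ sets of the form $I(\alpha,u) = \{ i \mid u \in U_\alpha + \fp_iU \}$. Choose $S$ having infinite symmetric difference with each of them.

Assume (a) and (b), and take $\alpha$ such that $D' \subseteq U_\alpha$. For each $i$ such that the map in (b) is finite-to-one, at most $|U_\alpha| + \aleph_0$ indices $\nu$ satisfy $u_\nu \in U_\alpha + \fp_iU$. So some $\nu$ satisfies this for no such $i$. Then $I(\alpha,u_\nu)$ differs from $S$ by a finite set, a contradiction.
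\end{proof}

The difficulty is to secure (b) for embeddings that need not be pure. In dimension $\geq 2$, this is possible because a factor of $R$ by a prime of height one need not be a field. We apply, modulo infinitely many such primes at once, a pigeonhole argument of the type used to construct small indecomposable $\aleph_1$-free modules, cf.\ \cite{GS}.

\begin{theorem}\label{dimtwo} Let $R$ be a countable noetherian domain of dimension $\geq 2$. Then $(*)_\lambda$ holds for each $\lambda \leq 2^{\aleph_0}$ of uncountable cofinality. In particular, $(*)_{\aleph_1}$ is provable in ZFC.
\end{theorem}
\begin{proof} By Proposition \ref{CH}, we can assume that $\lambda < 2^{\aleph_0}$. Take a prime ideal $\mathfrak q$ of height $\geq 2$, and $0 \neq t \in \mathfrak q$. By prime avoidance, we can choose $y_i \in \mathfrak q$ outside all the primes minimal over $ty_0 \cdots y_{i-1}$. Let $\fp_i \subseteq \mathfrak q$ be a prime minimal over $y_i$. Then the $\fp_i$ have height one, $t \notin \fp_i$, and $y_n \in \fp_i$ iff $n = i$.

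Let $U \in \cL_\lambda$, and take $S$ from Lemma \ref{count}. Put $a_n = t^ny_n$ for $n \in S$, and $a_n = t^n$ otherwise. Let $B \subseteq 2^\omega$ have cardinality $\lambda$. Let $G$ be generated by $e$, $x_{\nu \res n}$ and $z_{\nu n}$ ($\nu \in B$, $n < \omega$), subject to
$$z_{\nu n} = a_nz_{\nu,n+1} + x_{\nu \res n} + \nu(n)e.$$
This is a twisted tree module, with $F_n = R$, $A = Re \cong R$, and $g_n$ the multiplication by $a_n$. So $G \in \cL_\lambda$.

Assume that $f : G \to U$ satisfies $f(e) \neq 0$. We will verify (a) and (b) for $u_\nu = f(z_{\nu 0})$, contrary to the choice of $S$. Condition (a) holds for the submodule generated by $f(e)$ and the countably many elements $f(x_\sigma)$, since $a_i \in \fp_i$ for $i \in S$.

Let $J$ be the set of all $i \notin S$ such that $u_\nu + \fp_iU$ is constant on an infinite subset of $B$. Fix $i \in J$. As the tree is binary, for arbitrarily large $n$, this subset contains two sequences $\nu$ and $\nu'$ that first differ at $n$. Then
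$$z_{\nu 0} - z_{\nu' 0} = a_0 \cdots a_{n-1}\bigl(a_n(z_{\nu,n+1} - z_{\nu',n+1}) \pm e\bigr).$$
The module $U/\fp_iU$ is flat, and hence torsion-free, over $R/\fp_i$. No $a_m$ belongs to $\fp_i$. Therefore $f(e) \in t^nU + \fp_iU$.

So $f(e) \in t^nU + \fp_iU$ for all $n < \omega$ and $i \in J$. These countably many relations hold already in a countable projective submodule $U'$ of $U$. Choose $\phi : U' \to R$ such that $r = \phi(f(e)) \neq 0$. Since $t$ is not a unit modulo $\fp_i$, the Krull Intersection Theorem gives $r \in \bigcap_n (t^nR + \fp_i) = \fp_i$ for each $i \in J$. But $r$ lies in only finitely many primes of height one. So $J$ is finite, which is (b).
\end{proof}

\begin{corollary}\label{trichotomy} Let $R$ be a countable semilocal noetherian domain, and $\cL$ the class of all flat Mittag-Leffler modules. Consider the statements
\begin{enumerate}
\item $\cL_{\aleph_1}$ has a universal member;
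\item every countable module has an $\cL_{\aleph_1}$-precover.
\end{enumerate}
Both are true if $\dim R = 0$, and both are false if $\dim R \geq 2$. If $\dim R = 1$, then both hold in a forcing extension satisfying $2^{\aleph_0} = \aleph_2$, and both fail under CH.
\end{corollary}
\begin{proof} The case of a field is clear. The rest follows from Theorem \ref{consistency}, Proposition \ref{CH} and Theorem \ref{dimtwo}.
\end{proof}

Next, we show that Theorem \ref{consistency}, with its nonmeager set, does not extend to the ring of integers.

\begin{theorem}\label{integers} Assume that there is a nonmeager set of reals of cardinality $\aleph_1$. Then there is no universal $\aleph_1$-free abelian group of cardinality $\aleph_1$.
\end{theorem}
\begin{proof} Again, we can assume that $\aleph_1 < 2^{\aleph_0}$. Let $U$ be $\aleph_1$-free of cardinality $\aleph_1$. Let $(p_i \mid i < \omega)$ enumerate the primes, and take $S$ from Lemma \ref{count} for $\fp_i = p_i\mathbb Z$.

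Let $B \subseteq 2^\omega$ be the union of a strictly increasing $\omega_1$-chain of countably infinite sets. For each member $C$ of the chain, choose a nonmeager subset of cardinality $\aleph_1$ in the space $\prod_{i < \omega} [C]^{4i+2}$. Enumerate all the chosen sequences as $(I_{\alpha i} \mid i < \omega)$, for $\alpha < \omega_1$.

By induction on $\alpha$, and then on $i$, choose a two-element set $J_{\alpha i} \subseteq I_{\alpha i}$ that is disjoint from $J_{\alpha j}$ for all $j < i$, and from $J_{\beta i}$ for the first $i$ ordinals $\beta$ in a fixed enumeration of $\alpha$ of type $\leq \omega$. This is possible, since at most $4i$ elements are excluded.

Consider the $\mathbb Q$-vector space with the basis consisting of $x_\sigma$ ($\sigma \in 2^{<\omega}$), $z_\nu$ ($\nu \in B$), and $w_\alpha$ ($\alpha < \omega_1$). Let $G$ be the subgroup generated by this basis and by the elements
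$$\frac{z_\nu - x_{\nu \res i}}{p_i} \quad (i \in S,\ \nu \in B), \qquad \frac{w_\alpha - z_\nu + z_{\nu'}}{p_i} \quad (i \notin S,\ \alpha < \omega_1),$$
where in the second family, $(\nu,\nu')$ is a fixed ordering of $J_{\alpha i}$.

Let $Y$ be a finite part of the basis. For each $i$, the $p_i$-torsion part of $G/\langle Y \rangle$ is finite. It is non-zero only if some non-trivial combination of the numerators at $i$ is supported in $Y$ modulo $p_i$. Such a combination can involve only the numerators whose leading term, $z_\nu$ or $w_\alpha$, is in $Y$. For large $i$, the remaining terms of these numerators are distinct and lie outside $Y$, so there is no such combination. Thus the pure closure of $Y$ is finitely generated, and $G$ is $\aleph_1$-free by Pontryagin's criterion.

Assume that $f : G \to U$ is injective, and let $u_\nu = f(z_\nu)$. Condition (a) is clear, so (b) fails. That is, for infinitely many $i \notin S$, the coset $u_\nu + p_iU$ is constant on a countably infinite set $C_i \subseteq B$. Some member $C$ of our chain contains all the $C_i$. The sequences whose $i$th term is a subset of $C_i$ for infinitely many of these $i$ form a comeager subset of $\prod_i [C]^{4i+2}$. Hence there is $\alpha$ such that $J_{\alpha i} \subseteq C_i$ for infinitely many $i$. Then the non-zero element $f(w_\alpha)$ is divisible in $U$ by infinitely many primes, which is impossible in an $\aleph_1$-free group.
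\end{proof}

\section{Locally Baer modules over wild algebras}

Finally, let $R$ be the path algebra of a finite connected acyclic wild quiver over a countable field $k$. Let $\mathcal F$ be the class of all finite dimensional preprojective modules, so that $\cL$ is the class of all \emph{locally Baer} modules of \cite{ST}. Below, preprojective modules are always finite dimensional. We refer to \cite{ARS} for their basic properties.

We call a module \emph{torsion-free}, if all its finite dimensional submodules are preprojective. Equivalently, it receives no non-zero morphism from any finite dimensional indecomposable non-preprojective module. Torsion-free modules are closed under submodules, transfinite extensions and pure quotients, and they include all the members of $\cL$.

Let $\tau^-$ be the inverse Auslander--Reiten translation; it is fully faithful on $\mathcal F$. For $X \in \mathcal F$ and any module $N$, there is a natural isomorphism
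\begin{equation}\label{AR}
\Ext^1_R(N,X) \cong \Hom_k(\Hom_R(\tau^-X,N),k),
\end{equation}
see \cite{Kr}. By \cite{PT} and \cite{Ri}, there is $\rho > 1$ such that for each non-zero $Y \in \mathcal F$, the dimension vectors of $\tau^{-m}Y$ divided by $\rho^m$ converge to a strictly positive vector. We will use two consequences:
\begin{itemize}
\item[(W1)] For each non-zero $X \in \mathcal F$, $\dim \Hom_R(X,Y)$ tends to infinity as $Y$ runs over the indecomposable preprojective modules.
\item[(W2)] There is $0 < d < \omega$ with the following property. For each indecomposable $Y \in \mathcal F$, there are at most $d$ indecomposable $Z \in \mathcal F$ with $\dim Z \leq 2\dim Y$ and $\Hom_R(Y,Z) \neq 0$, and they satisfy $\dim \Hom_R(Y,Z) \leq d$.
\end{itemize}
For (W2), write $Y = \tau^{-m}P$ and $Z = \tau^{-l}P'$ with $P$ and $P'$ indecomposable projective. The two conditions imply that $l - m$ is non-negative and bounded by a constant, and $\Hom_R(Y,Z) \cong \Hom_R(P,\tau^{m-l}P')$.

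Call a non-zero module $Y \in \mathcal F$ \emph{minimal}, if it has no proper non-zero preprojective quotient. Each non-zero morphism from such $Y$ to a torsion-free module is injective. There are infinitely many minimal modules: each non-zero preprojective module has a minimal quotient, and only finitely many indecomposable preprojective modules map non-trivially to a given one.

\begin{lemma}\label{split} For each non-zero $X \in \mathcal F$, there exist a minimal module $Y$ and non-zero morphisms $f_0,f_1 : X \to Y$ with the following property: if $M$ is torsion-free and $v_0,v_1 : Y \to M$ satisfy $v_0f_0 = v_1f_1$, then $v_0 = v_1 = 0$.
\end{lemma}
\begin{proof} By (W1), there is a minimal $Y$ such that $n = \dim \Hom_R(X,Y) \geq 3d$. Fix $f_0 \neq 0$. Call $f : X \to Y$ \emph{bad}, if $u_0f_0 = u_1f$ for some indecomposable $Z \in \mathcal F$ with $\dim Z \leq 2\dim Y$ and some $u_0,u_1 : Y \to Z$ that are not both zero. In this case $u_1 \neq 0$, since otherwise $u_0$ is injective and $u_0f_0 \neq 0$. So $u_1$ is injective, and $f$ is determined by $(Z,u_0,u_1)$.

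If $k$ has $q < \omega$ elements, then by (W2), there are at most $dq^{2d} < q^n$ bad morphisms. If $k$ is infinite, then by Cramer's rule, the bad morphisms are among the values of finitely many rational maps in at most $2d < n$ variables. So they lie in a proper hypersurface of $k^n$. In either case, some $f_1$ is not bad. Since $0$ is bad, $f_1 \neq 0$.

If $v_0f_0 = v_1f_1$ and $(v_0,v_1) \neq 0$, then $v_0(Y) + v_1(Y)$ is a non-zero preprojective module of dimension $\leq 2\dim Y$. Projecting onto an indecomposable summand, we see that $f_1$ is bad, a contradiction.
\end{proof}

Starting from a minimal module $A_0$, we iterate Lemma \ref{split}. We obtain minimal modules $A_n$ and monomorphisms $f^n_0,f^n_1 : A_n \to A_{n+1}$. These are not isomorphisms, so the $A_n$ are pairwise non-isomorphic. For $r \in 2^\omega$, let $N_r$ be the Bass module given by the morphisms $f^n_{r(n)}$. Each non-zero morphism from $N_r$ to a torsion-free module is injective. We fix $0 \neq x \in A_0$.

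\begin{lemma}\label{incompatible} Let $M$ be torsion-free. If $v : N_r \to M$ and $v' : N_s \to M$ satisfy $v(x) = v'(x) \neq 0$, then $r = s$.
\end{lemma}
\begin{proof} Let $v_n$ and $v'_n$ be the induced morphisms on $A_n$, and assume that $r$ and $s$ first differ at $n$. Then $v_n - v'_n$ vanishes on the image of $x$, so $v_n = v'_n$ by minimality. That is, $v_{n+1}f^n_{r(n)} = v'_{n+1}f^n_{s(n)}$. By Lemma \ref{split}, $v_{n+1} = 0$, a contradiction.
\end{proof}

\begin{lemma}\label{xi} Let $N = N_r$ for some $r \in 2^\omega$. Then there exists $\xi \in \Ext^1_R(N,A_0)$ such that $a_*(\xi) \neq 0$ for each non-zero $a : A_0 \to U$ with $U \in \cL$.
\end{lemma}
\begin{proof} First, each $Y \in \mathcal F$ is cogenerated by the $A_n$. Indeed, let $Y'$ be the intersection of the kernels of all morphisms from $Y$ to the $A_n$. Then $Y/Y'$ is preprojective, so $\Ext^1_R(Y/Y',A_n) = 0$ for large $n$. For these $n$, each morphism $Y' \to A_n$ extends to $Y$, and hence is zero. By (W1), $Y' = 0$.

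Now let $a : A_0 \to Y$ be non-zero with $Y \in \mathcal F$. Let $V_a \subseteq \Hom_R(\tau^-A_0,N)$ be the subspace of all morphisms that factorize through $\tau^-a$. Since $\tau^-a \neq 0$, there is $w : \tau^-Y \to A_n$ such that $w(\tau^-a) \neq 0$. As $A_n$ is minimal, composition with $w(\tau^-a)$ embeds $\Hom_R(A_n,A_m)$ into $V_a$ for each $m$. By (W1), $V_a$ has infinite dimension.

Up to isomorphism, there are only countably many such $a$. So there is a linear functional on $\Hom_R(\tau^-A_0,N)$ that vanishes on no $V_a$. By (\ref{AR}), it corresponds to an element $\xi \in \Ext^1_R(N,A_0)$ such that $a_*(\xi) \neq 0$ for all these $a$. Let $0 \to A_0 \to E \to N \to 0$ represent $\xi$.

Assume that a non-zero morphism $a : A_0 \to U$ with $U \in \cL$ extends to $b : E \to U$. Then $b(E)$ lies in a countable $\mathcal F$-filtered submodule $S$ of $U$. Let $x' \in E$ be a preimage of $x \in N$. By the Hill Lemma \cite[\S7.1]{GT}, there is a preprojective submodule $Y \subseteq S$ containing $a(A_0)$ and $b(x')$ such that $S/Y$ is $\mathcal F$-filtered. The induced morphism $N \to S/Y$ vanishes on $x$, so it is zero. Thus $b(E) \subseteq Y$, contrary to the choice of $\xi$.
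\end{proof}

\begin{theorem}\label{wild} Let $R$ be the path algebra of a finite connected acyclic wild quiver over a countable field, and $\cL$ the class of all locally Baer modules. Let $\lambda$ be an infinite cardinal such that either $\lambda = \lambda^{\aleph_0}$, or $\lambda < 2^{\aleph_0}$ and $\lambda$ has uncountable cofinality. Then $\cL_\lambda$ has no universal member. In particular, ZFC proves that there is no universal locally Baer module of cardinality $\aleph_1$.
\end{theorem}
\begin{proof} Let $U \in \cL_\lambda$. If $\lambda = \lambda^{\aleph_0}$, then Lemmas \ref{diagonal} and \ref{xi} yield $G \in \cL_\lambda$ containing $A_0$ such that each morphism $G \to U$ vanishes on $A_0$.

In the other case, write $U$ as the union of a chain $(U_\alpha \mid \alpha < \operatorname{cf}\lambda)$ of pure submodules of cardinality $< \lambda$. The modules $U/U_\alpha$ are torsion-free. Fix $B \subseteq 2^\omega$ of cardinality $\lambda$, and let $L_r \in \cL_\lambda$ be the tree module built from $N_r$ and $B$.

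Assume that $f : L_r \to U$ is injective. The submodule $D$ of $L_r$ is countable, so $f(D) \subseteq U_\alpha$ for some $\alpha$. The $\lambda$ elements $x_{\nu 0}$ ($\nu \in B$) are distinct, so $u = f(x_{\nu 0}) \notin U_\alpha$ for some $\nu$. Restricting the induced morphism $L_r/D \to U/U_\alpha$ to the $\nu$th summand, we obtain a morphism $N_r \to U/U_\alpha$ that takes $x$ to $u + U_\alpha \neq 0$.

By Lemma \ref{incompatible}, the pair $(\alpha,u)$ determines $r$. So $L_r$ embeds into $U$ for at most $\lambda$ of the $2^{\aleph_0}$ sequences $r$.
\end{proof}

\end{document}
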